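\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\newcommand\n{\nabla}
\newcommand\h{\mathfrak h}
\newcommand\p{\mathfrak p}
\newcommand\cE{\mathcal E}
\newcommand\<{\langle}
\renewcommand\>{\rangle}
\newcommand\grad{\operatorname{grad}}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{prop*}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\begin{document}

\title{Weyl homogeneous manifolds modeled on $SU(3)/SO(3)$ and its dual}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53C35, 53C18, secondary: 53B20}
\keywords{Weyl tensor, symmetric space, $SO(3)$-structure}

\begin{abstract}
We prove that a Riemannian five-manifold whose Weyl tensor is everywhere a positive multiple of that of $SU(3)/SO(3)$ is locally conformally equivalent to $SU(3)/SO(3)$. For the dual space $SL(3)/SO(3)$ there are exactly two local conformal classes: the symmetric one and that of an explicit non-symmetric homogeneous metric. This completes the classification of Weyl homogeneous manifolds of dimension $n\ge5$ modeled on symmetric spaces without factors of constant curvature.
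\end{abstract}

\maketitle

\section{Introduction}

By the Weyl-Schouten Theorem, the conformal class of $\mathbb R^n$, $n\ge4$, can be recognized from the Weyl tensor, one point at a time. To ask the same of other spaces, Nikolayevsky \cite{N1} introduced a conformal analogue of curvature homogeneity.

\begin{definition*}
Let $M_0$ be a homogeneous space with the Weyl tensor $W_0$ at a point $o$. A smooth Riemannian manifold $M^n$ is \emph{Weyl homogeneous, modeled on $M_0$}, if each of its tangent spaces admits a linear isometry onto $T_oM_0$ taking the Weyl tensor to a positive multiple of $W_0$.
\end{definition*}

We consider the following question.
\begin{quote}
\emph{Given a symmetric space $M_0$, what are all the Weyl homogeneous manifolds modeled on it?}
\end{quote}
Such a manifold is locally conformally equivalent to $M_0$ if $M_0$ has rank one and $n>4$ \cite{N3}, or is irreducible of type II or IV and $n\ge4$ \cite{N1}. The main theorem of \cite{N2} gives the same conclusion whenever $n>5$ and $M_0$ has no de Rham factors of constant curvature. The conclusion fails for $\mathbb CP^2$ and for $S^2\times\mathbb R^{n-2}$ \cite{N1}.

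Among the spaces without factors of constant curvature, this leaves $SU(3)/SO(3)$ and its dual. The proofs in \cite{N1,N2} deduce $\n W=0$ from the second Bianchi identity, and it is shown in \cite{N2} that this algebraic implication is false for $SU(3)/SO(3)$. We settle both remaining cases, and the answers are different.

Let $\mathcal J$ be the manifold $\{\tau=\tau_1+\mathrm i\tau_2:\tau_2>0\}\times\mathbb R^3$ with the metric
\begin{equation}\label{J}
\frac{|d\tau|^2}{\tau_2^2}+\frac{|dx_1+\tau\,dx_2|^2}{\tau_2}+\frac13\Big(dx_3+\frac{d\tau_1}{\tau_2}-x_1dx_2\Big)^2 .
\end{equation}

\begin{theorem*}
Let $M^n$, $n\ge5$, be a connected Weyl homogeneous manifold modeled on a simply connected symmetric space $M_0$ with no de Rham factors of constant curvature.
\begin{enumerate}
\item If $M_0\ne SL(3)/SO(3)$, in particular if $M_0=SU(3)/SO(3)$, then $M^n$ is locally conformally equivalent to $M_0$.
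\item If $M_0=SL(3)/SO(3)$, then $M^n$ is locally conformally equivalent either to $M_0$ or to $\mathcal J$. Both cases occur, and $\mathcal J$ is not locally conformally equivalent to a symmetric space.
\end{enumerate}
\end{theorem*}

The case $n>5$ is the theorem of \cite{N2}; our contribution is the case $n=5$. No completeness or compactness is assumed. The positivity of the multiple can also be dropped, as was known for rank-one models (compare \cite{N3}).

\begin{corollary*}
Let $M_0$ be as in the Theorem, and let the Weyl tensor of a connected Riemannian manifold be isometric, at every point, to a real multiple of $W_0$. Then it vanishes either identically or nowhere. In the latter case the Theorem applies, with the model $M_0$ or its dual.
\end{corollary*}

The Weyl tensor defines an irreducible $SO(3)$-structure on $M^5$. Such structures were studied in \cite{F,BN}. We write their structure equations in terms of binary forms, a technique used in \cite{Br}. The main steps are the construction of a Killing field from the intrinsic torsion, analogous to the Killing field of a self-dual K\"ahler surface \cite{Der}, and a minimum principle on the Zariski closure of the set of $1$-jets of the torsion.

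In Section~\ref{s:geo} we derive the structure equations and reduce the Theorem to a Proposition, which is proved in Section~\ref{s:alg}. Section~\ref{s:ex} treats the space $\mathcal J$.

\section{Proof of the Theorem}\label{s:geo}

Let $V_l$ be the space of binary forms $f=\sum_k\binom{2l}kf_k\,\mathrm x^{2l-k}\mathrm y^k$. The algebra $\h=\mathfrak{so}(3)$, complexified, acts on it by
\[
(Ef)_k=(2l-k)f_{k+1},\qquad (Ff)_k=kf_{k-1},\qquad (Hf)_k=(l-k)f_k .
\]
The eigenvalues of $H$ are called \emph{weights}. For forms $f,g$ of degrees $d,e$, the $k$-th coefficient of the \emph{transvectant} $(f,g)_n$ is obtained from
\begin{equation}\label{tv}
\tbinom{d+e-2n}{k}^{-1}(\mathrm t-\mathrm s)^n\sum\nolimits_i\tbinom{d-n}{i}\tbinom{e-n}{k-i}\mathrm s^i\mathrm t^{k-i}
\end{equation}
by replacing every monomial $\mathrm s^i\mathrm t^j$ by $f_ig_j$. Thus $(f,g)_0=fg$. Put $\<f,g\>=(f,g)_{2l}$ on $V_l$. A form is \emph{real} if $f_{2l-k}=(-1)^k\bar f_k$, and then $|f|^2=\<f,f\>=\sum\binom{2l}k|f_k|^2$. The half-turn $\sigma\in SO(3)$ acts by $(\sigma f)_k=(-1)^lf_{2l-k}$.

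A \emph{covariant} is an equivariant polynomial map. Every bilinear covariant $V_k\times V_l\to V_m$ is a multiple of a transvectant. We have $S^2V_5=V_0\oplus V_2\oplus\dots\oplus V_{10}$. By the Cayley-Sylvester formula, $V_0,V_1,V_2,V_3$ occur in $S^3V_5$ with multiplicities $0,1,0,2$, and $V_0,V_2$ occur in $S^4V_5$ with multiplicities $2,4$. We will use these facts to list the possible terms of a covariant, and then find the coefficients by substituting particular (possibly complex) values.

For $a\in V_1$ and $b\in V_5$ denote
\begin{gather*}
A=\tfrac12|a|^2,\qquad B=|b|^2,\qquad g=(a,b)_2,\qquad q=(b,b)_8,\qquad h=(b,b)_6,\\
w=(b,h)_8,\qquad j=(b,h)_6,\qquad p=a_1,\qquad \beta=b_5 .
\end{gather*}
In particular,
\begin{equation}\label{q}
\begin{gathered}
q_0=2(b_0b_8-8b_1b_7+28b_2b_6-56b_3b_5+35b_4^2),\\
q_1=b_0b_9-7b_1b_8+20b_2b_7-28b_3b_6+14b_4b_5,\qquad q_2=\tfrac1{90}\<(H^2-10)b,b\>.
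\end{gathered}
\end{equation}

We identify $T_oM_0$ with the real part of $V=V_2$, and vectors with $1$-forms. Write $f\in V$ as $\sum f_kv_k$, and put $(v_0,\dots,v_4)=(e_2,2e_1,e_0,2e_{\bar1},e_{\bar2})$, where $\bar m=-m$. Then $\<e_2,e_{\bar2}\>=1$, $\<e_1,e_{\bar1}\>=-1$ and $\<e_0,e_0\>=6$. Let $(X\wedge Y)Z=\<Y,Z\>X-\<X,Z\>Y$ and $e_{mn}=e_m\wedge e_n$. Then $\Lambda^2V=\mathfrak{so}(V)=\h\oplus\p$, where
\[
E=e_{10}-2e_{2\bar1},\qquad H=2e_{2\bar2}-e_{1\bar1},\qquad F=2e_{1\bar2}-e_{0\bar1},
\]
and $\p\cong V_3$ has the basis
\[
\xi_3=e_{21},\quad \xi_2=e_{20},\quad \xi_1=e_{10}+3e_{2\bar1},\quad \xi_0=e_{2\bar2}+2e_{1\bar1},\quad \xi_{\bar m}=-\sigma\xi_m .
\]
Put $(\eta_0,\dots,\eta_6)=(\xi_3,\xi_2,\xi_1,2\xi_0,\xi_{\bar1},\xi_{\bar2},\xi_{\bar3})$. We identify $f\in V_1$ with $f_0E-2f_1H-f_2F\in\h$. The submodules $V_1$ and $V_5$ of $V\otimes\p=V_1\oplus\dots\oplus V_5$ have the following bases (we omit the sign $\otimes$):
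\begin{gather*}
\mathbf a_0=15e_{\bar2}\xi_3-5e_{\bar1}\xi_2+e_0\xi_1-3e_1\xi_0+e_2\xi_{\bar1},\qquad \mathbf a_1=F\mathbf a_0,\qquad \mathbf a_2=\tfrac12F\mathbf a_1,\\
\mathbf b_l=\sum\nolimits_{i+k=l}v_i\eta_k,\qquad 0\le l\le10 .
\end{gather*}

Now let $M_0$ be $SU(3)/SO(3)$ or its dual. Its curvature operator is $\frac53\kappa\pi$, where $\pi$ is the orthogonal projection to $\h$, and the constant $\kappa\ne0$ is positive in the compact case and negative otherwise. By \cite[Lemma~1]{N1}, after a conformal change of the metric, every point of $M^5$ has a connected neighborhood $\mathcal U$ with a smooth orthonormal frame in which $W=W_0$. This frame defines an $SO(3)$-structure on $\mathcal U$. The curvature of the Levi-Civita connection $\bar\n$ is
\begin{equation}\label{Rbar}
\bar R(X,Y)=\tfrac53\kappa\,\pi(X\wedge Y)+PX\wedge Y+X\wedge PY,
\end{equation}
where $P$ differs from the Schouten tensor by a constant multiple of the identity.

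Write $\bar\n=\n+K$, where $\n$ is an $SO(3)$-connection and $K=\sum u_i\otimes\chi_i\in V\otimes\p$. Let $R=R_E\otimes E+R_H\otimes H+R_F\otimes F$ be the curvature of $\n$, let $T$ be its torsion, and put $T^u=\<T,u\>=\sum u_i\wedge\chi_iu$. Then
\begin{equation}\label{str}
\bar R=R+\operatorname{Alt}\n K+Q,\qquad Q=\tfrac12\sum u_i\wedge u_k\otimes[\chi_i,\chi_k]+\sum T^{u_i}\otimes\chi_i,
\end{equation}
where $\operatorname{Alt}(u\otimes u'\otimes\chi)=u\wedge u'\otimes\chi$. We write $\n f=\sum v_i\otimes\n_if$, so that
\[
(\n_0,\dots,\n_4)=(\n_{e_{\bar2}},-\tfrac12\n_{e_{\bar1}},\tfrac16\n_{e_0},-\tfrac12\n_{e_1},\n_{e_2}),
\]
and we define $(\n,f)_n$ by treating $\n$ as a quartic form in \eqref{tv}.

\begin{lemma}\label{l:K}
$K=\frac8{15}\sum a_k\mathbf a_k+\sum b_k\mathbf b_k$ for some real $a\in V_1$ and $b\in V_5$.
\end{lemma}

\begin{proof}
Evaluate the second Bianchi identity on $e_1,e_{\bar2},e_0$ and take the inner product with $e_{1\bar2}$. The terms with $P$ vanish, and $\bar\n_X\pi=K_X\cdot\pi$. If the part of $K$ of weight two is $k_1e_{\bar1}\xi_3+k_2e_0\xi_2+k_3e_1\xi_1+k_4e_2\xi_0$, we get $k_1-12k_2+5k_4=0$.

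This holds in every frame of the structure, hence on the submodule generated by $K$. It fails for $(30,-5,6,-6)$, $(5,0,-1,2)$ and $(9,2,-1,-6)$, which are the vectors of weight two in $V_2$, $V_3$ and $V_4$.
\end{proof}

If $a=0$, then $T^u=-K_u$, as one checks on $\mathbf b_0$. If $K$ has weight zero, put $\lambda=\frac83p+\beta$ and $\mu=2\beta-\frac{32}{15}p$. Then $T^{\sigma u}=-\sigma T^u$ and
\begin{equation}\label{T}
\begin{gathered}
K=\lambda(e_{\bar2}\xi_2+e_2\xi_{\bar2})+\mu(e_{\bar1}\xi_1+e_1\xi_{\bar1})+(\lambda+\tfrac12\mu)e_0\xi_0,\\
T^{e_2}=-\tfrac12\mu e_{20},\qquad T^{e_1}=3\mu e_{2\bar1}+2\lambda e_{10},\qquad T^{e_0}=-12(\lambda e_{2\bar2}+\mu e_{1\bar1}).
\end{gathered}
\end{equation}

\begin{lemma}\label{l:first}
Put $N=256a^2+\frac17q$ and $\Pi=3h+13g$. The $\p$-part of \eqref{str}, with $\bar R$ given by \eqref{Rbar}, holds if and only if for some $c\in V_7$,
\begin{align}
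\<PX,Y\>&=(\tfrac{64}3A-\tfrac{11}{140}B)\<X,Y\>+\<(X,Y)_2,N\>+\<XY,\Pi\>,\label{P}\\
\n_Xa&=(X,\tfrac17q+\tfrac{48}5a^2)_3,\label{da}\\
\n_Xb&=(X,c)_4+\tfrac17(X,10(b,b)_4-64ab)_3\label{db}\\
&\qquad+\tfrac{336}{13}(X,(b,a)_1)_2+\tfrac{12}{55}(X,25h+169g)_1.\notag
\end{align}
Moreover, $R$ is a linear covariant of $\kappa,A,B,a^2,q,g$. When $a,q,g$ have weight zero, we have, with $r=\frac53\kappa-\frac5{14}B$,
\begin{equation}\label{R}
\begin{aligned}
R_E&=-\tfrac r{10}F+(\tfrac{128}{15}p^2-\tfrac1{10}q_2)e_{1\bar2}+(\tfrac3{20}q_2-\tfrac{3008}{75}p^2)e_{0\bar1}+\tfrac{21}5g_4\xi_{\bar1},\\
R_H&=-\tfrac r5H+(q_2-\tfrac{512}5p^2)e_{2\bar2}-(\tfrac15q_2+\tfrac{1408}{25}p^2)e_{1\bar1}-\tfrac{84}5g_4\xi_0,\qquad R_F=\sigma R_E .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The $\p$-part of \eqref{str} is an equivariant linear system of $70$ equations for the $85$ unknowns $(P,\n a,\n b)$. Its free term is quadratic in $K$. The kernel is a submodule, so it can be found from the elements of weight zero.

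A $\sigma$-odd element of weight zero has $P=0$ and
\[
\n K=x(e_1\mathbf a_2+e_{\bar1}\mathbf a_0)+x'e_0\mathbf a_1+y(e_1\mathbf b_6+e_{\bar1}\mathbf b_4)+y'e_0\mathbf b_5+z(e_2\mathbf b_7+e_{\bar2}\mathbf b_3).
\]
The homogeneous equations are
\[
15x+y-2z=5x'+y'-z=x+y-2z=x+y+4x'-2y'=0,
\]
and their solution space has dimension one.

A $\sigma$-even element of weight zero has $Pe_{\pm m}=P_me_{\pm m}$ and
\[
\n K=\tfrac8{15}x(e_1\mathbf a_2-e_{\bar1}\mathbf a_0)+y(e_1\mathbf b_6-e_{\bar1}\mathbf b_4)+z(e_2\mathbf b_7-e_{\bar2}\mathbf b_3).
\]
Here $x=\n_{e_1}a_0$, $y=\n_{e_1}b_4$ and $z=-\n_{e_2}b_3$; we keep this notation below. For $K$ as in \eqref{T}, the coefficients of $\xi_3,\xi_2,\xi_1,\xi_0$ in \eqref{str} give
\begin{gather*}
P_1+P_2=-8x-y+2z+6\lambda\mu=\tfrac83x+5y+10z+15\mu^2,\\
P_0+P_2=-6z-6\lambda^2,\qquad P_0+P_1=8x+15y+45\lambda\mu+\tfrac{15}2\mu^2,\\
P_1=4x-10y+15\lambda\mu+\tfrac{15}4\mu^2,\qquad P_2=-10z+33\lambda^2+15\lambda\mu .
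\end{gather*}
This system has the unique solution
\begin{gather*}
x=-\tfrac{48}5p^2-6\beta^2,\qquad y=-\tfrac{44}5p\beta-4\beta^2,\qquad z=25p\beta+5\beta^2,\\
(P_2,P_1,P_0)=(\tfrac{99}5\beta^2-\tfrac{64}3p^2)(1,1,1)+(2\beta^2+\tfrac{256}3p^2)(2,-1,-2)\\
{}-(\tfrac{54}5\beta^2+26p\beta)(1,-4,6).
\end{gather*}

So the kernel is irreducible. It is $V_7$, since $V_7$ does not occur in $\Lambda^2V\otimes\p$. Hence the system is always solvable, and modulo $V_7$ its solution is a quadratic covariant of $(a,b)$. The solution just found determines all the coefficients of this covariant, except that of $(b,a)_1$. To find the latter, add $\gamma\mathbf b_0$ to $K$. The part of $Q$ of weight five is then $\gamma(\lambda\xi_2\otimes\xi_3+(\mu-\lambda)\xi_3\otimes\xi_2)$. This gives $\n_2b_0-\n_0b_2=\lambda\gamma$ and $\n_1b_1-\n_0b_2=\frac12(\mu-\lambda)\gamma$, and \eqref{P}--\eqref{db} follow.

For $K$ as in \eqref{T}, the coefficients of $E$ and $H$ in $Q$ are
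\[
3\lambda\mu e_{1\bar2}-3\mu(\lambda+\tfrac12\mu)e_{0\bar1}\qquad\text{and}\qquad 3\mu^2e_{1\bar1}-\tfrac{12}5\lambda^2e_{2\bar2}.
\]
The $\h$-part of \eqref{str} now gives \eqref{R}, with $B=-252\beta^2$, $q_2=28\beta^2$ and $g_4=-2p\beta$. The terms with $q_2$ in \eqref{R} are trace-free and orthogonal to $\xi_{\bar1}E-4\xi_0H-\xi_1F\in V_4$, so they are of type $V_2$. As $h\ne0$ for $\beta\neq 0$, the covariant $h$ does not occur in $R$.
\end{proof}

The main step is the following statement.

\begin{prop*}
The component $b$ vanishes identically on $\mathcal U$, and $(\kappa+256A)a=0$.
\end{prop*}

Assume the Proposition. As $\mathcal U$ is connected, either $a\equiv0$, or $\kappa<0$ and $A\equiv-\kappa/256$. In the first case $K=0$, and $P=0$ by \eqref{P}. So $\bar R=\frac53\kappa\pi$ is parallel, and $\mathcal U$ is locally isometric to $M_0$. In the second case $\mathcal U$ is locally homothetic to $\mathcal J$. This is shown in Section~\ref{s:ex}, together with the stated properties of $\mathcal J$. The two cases are distinguished by the locally constant function $|\bar\n W|$, so only one of them occurs on $M^5$. The Theorem follows.

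\begin{proof}[Proof of the Corollary]
The open set $M'=\{W\ne0\}$ is locally modeled on $M_0$ or on its dual, as the $O(n)$-orbits of $\pm W_0$ are compact. Put $\varphi=|W|^{-1/2}$ on $M'$. By the Theorem, the metric $\varphi^{-2}\<\cdot,\cdot\>$ is locally isometric to one of finitely many homogeneous metrics. So its Schouten tensor $\rho'$ satisfies $|\rho'|\le C|W|$ in the original metric.

Let $\rho$ be the original Schouten tensor and put $\psi=|d\varphi|^2/\varphi$. Then $\operatorname{Hess}\varphi=\varphi(\rho'-\rho)+\frac12\psi\<\cdot,\cdot\>$, and therefore $d\psi=2(\rho'-\rho)(\grad\varphi,\cdot)$. Thus $|d(\varphi+\psi)|\le C'(\varphi+\psi)$ on the intersection of $M'$ with any compact set. So $\varphi$ stays bounded along a smooth path up to its first exit from $M'$. Hence $M'$ has no boundary points.
\end{proof}

\section{Proof of the Proposition}\label{s:alg}

We begin with the Killing field. Put
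\[
s=q+126a^2,\qquad \nu=B-\tfrac{14}3(\kappa+76A),\qquad \zeta=\nu a-\tfrac{21}5(a,s)_2\in\h .
\]

\begin{lemma}\label{l:kill}
The following identities hold:
\begin{gather}
\n_Xs=\zeta X-T(s,X),\label{ks}\\
\n_sb=\zeta\cdot b,\label{kb}\\
2(\n,\Pi)_1-5(b,\Pi)_4-\tfrac32(b,N)_2+\tfrac{24}5a\Pi+\kappa b=0,\label{cot}\\
\grad A=-\tfrac17(a,q)_1,\qquad dB=1498\,dA.\label{dA}
\end{gather}
\end{lemma}

\begin{proof}
1. With $f=\frac17s-\frac{42}5a^2$, the first two components of \eqref{da} are
\[
2\n a_0=f_0e_1+f_1e_0+3f_2e_{\bar1}+2f_3e_{\bar2},\qquad 2\n a_1=-f_0e_2-f_1e_1+f_3e_{\bar1}+f_4e_{\bar2}.
\]
Apply the Ricci identity $d^\n\n a=R\cdot a$, using $d^\n e_m=T^{e_m}$. This is an equivariant linear system for $\n f\in\operatorname{End}V$. For $\n f=\operatorname{diag}(n_m)$, the homogeneous equations give $n_{\pm1}=-n_0$, $n_{\pm2}=n_0$ and $n_2+n_{\bar2}=0$. So the kernel is zero.

By Lemma~\ref{l:first}, $\n s$ is therefore a linear covariant of $\kappa a$, $Ba$, $a\otimes a\otimes a$, $a\otimes q$, $b\otimes q$ and $b\otimes a^2$. We compare it with \eqref{ks}, treating $a,b,q,B$ as independent variables.

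First take $a,b,q$ of weight zero. Then $x=\frac{42}5p^2-\frac3{14}s_2$. By \eqref{T} and \eqref{R}, the Ricci identity gives $\n_{e_{\pm m}}s=\pm n_me_{\pm m}$, where $n_0=0$ and
\begin{equation}\label{n}
n_1=-2\nu p-(\tfrac{244}5p+12\beta)s_2,\qquad n_2=-4\nu p-(40p-6\beta)s_2 .
\end{equation}
This agrees with \eqref{ks}, and settles its $V_1$- and $V_3$-components. Neither side has a $V_0$-component.

For $V_2$, let $p$ and $q_0=1$ be the only nonzero variables. The Ricci identity for $a_1$ gives $\n s_0=\frac{16}{15}pe_0$, as does \eqref{ks}.

For $V_4$, let $b_0=1,a_1,a_2,q_3$ be the only nonzero variables. The part of $R$ of weight four is $\frac{21}5a_2\,\xi_3\otimes E$. So the Ricci identity for $a_0$ gives $\n_0f_0-2f_3=\frac{84}5a_1a_2$. This means $\n_0s_0=2s_3$, again as in \eqref{ks}.

2. By \eqref{ks}, $\mathcal L_sX=\n_sX-\zeta X$ with $\zeta\in\h$. So the flow of $s$ preserves the $SO(3)$-structure, and hence $b$. This is \eqref{kb}.

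3. Let $C(X,Y)=(\bar\n_XP)Y-(\bar\n_YP)X$. By the contracted second Bianchi identity, $2\<C(X,Y),Z\>=\frac53\kappa\sum\<(\chi_i\cdot\pi)(X\wedge Y),u_i\wedge Z\>$. Hence $\<C(e_{\bar1},e_{\bar2}),e_{\bar2}\>=-\kappa b_0$. By \eqref{P}, the left-hand side equals
\[
2(\n_0\Pi_1-\n_1\Pi_0)+\<[K_{e_{\bar1}},P]e_{\bar2}-[K_{e_{\bar2}},P]e_{\bar1},e_{\bar2}\>.
\]
The last term is $P_1-P_2=-5\Pi_4-\frac32N_2$ for $K=\mathbf b_0$, and is $9\Pi_0$ for $K=\mathbf a_0$. This proves \eqref{cot}.

4. The first equation of \eqref{dA} follows from \eqref{da}. The only cubic covariant of $(a,b)$ with values in $V_2$ is $(a,q)_1$, up to a factor. By \eqref{db}, $\grad B-6(\n,q)_2$ does not contain $c$. Taking $a=(0,p,0)$, $b_0=b_8=1$ and the other $b_k$ zero, we find that it equals $-\frac{664}5(a,q)_1$. On the other hand, \eqref{ks} and \eqref{da} give $(\n,q)_2=-\frac{203}{15}(a,q)_1$. So $\grad B=-214(a,q)_1$.
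\end{proof}

The $V_2$-, $V_3$- and $V_4$-components of \eqref{ks}, and equations \eqref{cot} and \eqref{kb}, are affine in $c$. By \eqref{tv} and \eqref{db}, their linear parts are nonzero multiples of
\begin{equation}\label{cparts}
(b,c)_{10},\qquad (b,c)_9,\qquad (b,c)_8,\qquad (b,c)_7,\qquad (s,c)_4 .
\end{equation}

We next evaluate these equations on three families. The families serve both as test values for covariants and as cases to be excluded. For $m=3,4,5$, say that $(a,b)$ is \emph{of type $m$} if its only possibly nonzero coefficients are $p$, $\beta$ and $b_{5-m}=b_{5+m}=\gamma$. Put $\Gamma=\gamma^2$. For real $a$ and $b$, the numbers $p,\beta$ are imaginary, $\Gamma\ge0$ if $m$ is odd, and $\Gamma\le0$ if $m=4$.

The rotation through $2\pi/m$ and the map $(a,b,c)\mapsto(-\sigma a,-\sigma b,\sigma c)$ fix such a pair and preserve \eqref{ks}--\eqref{cot}. So in studying these equations we may average $c$ over the finite group they generate. Then $\n_{4-i}b_{10-k}=-\n_ib_k$. Write $\n_0b_{7-m}=\gamma t$ and $\n_ib_{7-m-i}=\gamma(t+\delta_i)$. By \eqref{db}, the numbers $\delta_1,\delta_2,\dots$ are
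\begin{align*}
m=5:&\quad -\tfrac{12}5p+\tfrac12\beta,\quad \tfrac83p+\beta;\\
m=4:&\quad -\tfrac{29}5p-2\beta,\quad \tfrac{17}{15}p+2\beta,\quad -13p-18\beta;\\
m=3:&\quad -\tfrac{51}5p+3\beta,\quad -\tfrac{12}5p-3\beta,\quad -\tfrac{52}5p+\tfrac92\beta,\quad -68p+48\beta .
\end{align*}
For $m=3$ we also have $\n_1b_0=\n_0b_1+3\Gamma$.

The contribution of $b$ to $\n s_i$ through the torsion term of \eqref{ks} is
\begin{equation}\label{bs}
-\sum\nolimits_kb_{i+k}\,\eta_ks .
\end{equation}
By \eqref{n} and \eqref{bs}, the following quantities vanish:
\begin{gather*}
\cE_1=-\tfrac1{10}\big(\n_4s_0+8\n_3s_1-(\tfrac{288}5p+30\beta)s_2\big),\\
\gamma\cE_4=-\tfrac18(\n_0s_0+6\gamma s_2)\ \ (m=4),\qquad \gamma\cE_4=-7\n_1s_0-2\n_0s_1-33\gamma s_2\ \ (m=3).
\end{gather*}
Here $\cE_1$ is the middle coefficient of the $V_3$-component of \eqref{ks}. Put $\cE_4=0$ for $m=5$. Let $\cE_2$ and $\gamma\cE_3$ be the coefficients of \eqref{cot} with the indices $5$ and $5-m$.

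We compute all of these using \eqref{tv}. Each quantity in the table below equals the entry in the second column plus $\Gamma$ times the entry for the given $m$.
\[
\renewcommand{\arraystretch}{1.35}\small
\begin{array}{c|c|ccc}
&&m=5&m=4&m=3\\\hline
B&-252\beta^2&2&-20&90\\
q_2&28\beta^2&\frac13&-\frac43&-1\\
70h_4&-252\beta^2&2&20&-90\\
w_1&-252\beta^3&2\beta&-4\beta&-234\beta\\
y&-\frac{44}5p\beta-4\beta^2&\frac1{42}&\frac4{21}&-\frac{19}{14}\\
z&25p\beta+5\beta^2&-\frac1{21}&-\frac{11}{21}&\frac{13}7\\
\cE_1&\frac{28}5\beta(45p^2-84p\beta+\beta^2)&t+\frac{31\beta-54p}{15}&\frac{744p+428\beta}{15}-8t&27t+\frac{161\beta-1014p}5\\
\cE_2&\beta(\kappa-46p^2+330p\beta+60\beta^2)&t-\frac{8p+8\beta}7&\frac{120p+88\beta}7-2t&\frac{1056p-312\beta}7-9t
\end{array}
\]
Furthermore,
\begin{align*}
m=5:\quad&\cE_3=\kappa+126\beta t-256p^2+186p\beta+216\beta^2;\\
m=4:\quad&\cE_3=\kappa+\tfrac15(126\beta t-902p^2-750p\beta+576\beta^2+36\Gamma),\\
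&\cE_4=14\beta t-63p^2+50p\beta-11\beta^2-\tfrac1{21}\Gamma;\\
m=3:\quad&\cE_3=\kappa-\tfrac15(126\beta t+608p^2+2178p\beta-408\beta^2+192\Gamma),\\
&\cE_4=756\beta t-2772p^2-7272p\beta+2012\beta^2+\tfrac{1279}7\Gamma .
\end{align*}

\begin{lemma}\label{l:alg}
We have $|h|^2=B^2/70$ and
\begin{gather}
\tfrac3{35}w+(\kappa+256A+\tfrac1{10}B)a+\tfrac{201}{140}(a,q)_2=0,\label{II}\\
\kappa B=\tfrac37B^2-\tfrac{18}7|q|^2+165\<a,w\>-130AB+189\<a^2,q\>.\label{I}
\end{gather}
In every frame with $a_0=0$, the two sides of the following equation have equal middle coefficients:
\begin{equation}\label{F}
\begin{split}
2(\n,w)_1={}&\tfrac{42}5(h,h)_6-3(h,q)_4-\tfrac{11}7(q,q)_2+\tfrac{47}{210}Bq+224(a,j)_2-18aw\\
&+34(a,(b,q)_4)_2-1008(a^2,h)_4+\tfrac{252}5Ba^2-144Aq .
\end{split}
\end{equation}
At the points where $a=0$,
\begin{equation}\label{IV}
\tfrac{168}5(h,h)_6=\tfrac{37}6(h,q)_4+\tfrac{17}7(q,q)_2+(\kappa-\tfrac7{15}B)q .
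\end{equation}
\end{lemma}

\begin{proof}
The quartic invariants of $b$ are spanned by $B^2$ and $|q|^2$, which are independent on type $5$. There $h$ has weight zero and $70h_4=B$. This proves the first claim.

The $V_1$-component of \eqref{ks} does not contain $c$. So it is a linear relation between $w$, $\kappa a$, $Aa$, $Ba$ and $(a,q)_2$, which are independent on type $5$. On type $5$ it is the formula for $2n_2+n_1$ from \eqref{n}, namely
\[
224\beta z+28\beta y+4\Gamma\delta_1+252px=-10\nu p-\tfrac{644}5ps_2 .
\]
This gives \eqref{II}.

The inner product of \eqref{cot} with $b$ does not contain $c$, as $V_7\not\subset S^2V_5$. So it is a combination of the six invariants in \eqref{I}. These are independent on type $5$, where the product equals $-252\beta\cE_2+2\Gamma\cE_3$. This gives \eqref{I}.

Now transvect $b$ with the $V_3$- and $V_4$-components of \eqref{ks}, and with \eqref{cot}. We obtain $V_2$-valued covariants $Y_1,Y_2,Y_3$ of $(a,b,c)$ which vanish on $\mathcal U$. After rescaling, their middle coefficients on types $4$ and $5$ are
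\[
\beta\cE_1,\qquad \Gamma\cE_4,\qquad 28\beta\cE_2+(q_2-28\beta^2)\cE_3 .
\]
The middle coefficient of $2(\n,w)_1$ is
\begin{align*}
&y(4\Gamma-84\beta^2)-40\beta\Gamma(t+\delta_1)&&(m=5),\\
&y(60\Gamma-84\beta^2)-8\beta\Gamma(16t+21\delta_1-5\delta_3)&&(m=4).
\end{align*}
The terms with $c$ in these four covariants are equivariant maps $S^2V_5\otimes V_7\to V_2$. Such maps form a plane. They are determined by the coefficients of $\beta\Gamma t$ on the two types, because these coefficients are independent for $Y_1$ and $Y_2$. It follows that
\[
Y_3-70Y_1-\tfrac{168}5Y_2\qquad\text{and}\qquad 2(\n,w)_1+40Y_1+32Y_2
\]
do not contain $c$.

Each of these is then a combination of the ten covariants on the right of \eqref{F} and of $(a^3,b)_6$, $Aa^2$, $\kappa q$, $\kappa a^2$. The only linear relation between their middle coefficients on types $4$ and $5$ is $(a^2,q)_2=\frac23Aq$. That relation holds for the middle coefficients whenever $a_0=a_2=0$. To check this and to find the combinations, use the table and the following values:
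\begin{align*}
&j_3=\tfrac{108}5\beta^3-\tfrac6{35}\beta\Gamma&&(m=5),\\
&j_3=\tfrac{108}5\beta^3-\tfrac{228}{35}\beta\Gamma,\qquad h_0=h_8=-12\beta\gamma&&(m=4).
\end{align*}
Comparing the coefficients gives \eqref{IV} and \eqref{F}.
\end{proof}

By \eqref{II}, it remains to prove that $b=0$.

Regard $(a,b,c)$ as a map from the bundle of $SO(3)$-frames over $\mathcal U$ to the real part of $V_1\oplus V_5\oplus V_7$. Let $\mathcal I$ be the ideal of real polynomials vanishing on its image, and let $S$ be the real zero set of $\mathcal I$. The set $S$ is $SO(3)$-invariant, and $B-1498A$ is constant on it.

By \eqref{da}, \eqref{db} and \eqref{ks}, the tensors $\n a$, $\n b$, $\n s$, $\n^2a$ and $\n^2s$ are polynomials in $(a,b,c)$. We use these polynomials to define them on $S$. All polynomial identities between them which hold on $\mathcal U$ then hold on $S$. We write $\Delta=\operatorname{Tr}\n^2$.

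\begin{lemma}\label{l:types}
No point of $S$ with $b\ne0$ is of type $3$, $4$ or $5$ with $p\ne0$ or $\gamma=0$.
\end{lemma}

\begin{proof}
Suppose first that $\beta=0$, so that $p\gamma\ne0$. For $m=3,4$, the equation $\cE_4=0$ gives $\Gamma$ the wrong sign. For $m=5$, the equations $\cE_3=0$ and \eqref{II} give $p\Gamma=0$.

Now let $\beta\ne0$. The equations are homogeneous if $p,\beta,\gamma,t$ have degree one and $\kappa$ has degree two. Divide by the appropriate powers of $\beta$. Then $\beta=1$, $p$ is real, and the sign of $\Gamma$ is reversed.

\emph{Case $\gamma=0$.} We have $45p^2-84p+1=0$ from $\cE_1$. From $\cE_2$ and \eqref{II} we have $(5p+1)(35p^2+48p+18)=0$. These equations are incompatible.

\emph{Case $m=4$, $\gamma\neq0$.} Put $\Gamma=21G$, so that $G>0$. From $\cE_4$ and $\cE_3$ we get $\kappa=67p^2+240p-135-153G$. Then $\cE_1-4\cE_2=0$ and \eqref{II} become
\[
G(249p-97)=105p^2-1719p+191,\qquad G(191p+12)=-p(315p^2-400p+401)-36 .
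\]
The first equation gives $G<0$ if $p\le0$, and the second gives $G<0$ if $p>0$.

\emph{Case $m=3$, $\gamma\neq0$.} Put $\Gamma=7G$ and eliminate $t,\kappa$ by $\cE_4,\cE_3$. Denote $\phi=90p^2+304p-31$ and $\psi=5828p-107$. Then $\cE_1+3\cE_2=0$ becomes $G\psi=-28\phi$, while \eqref{II} and $\cE_2=0$ become
\begin{gather*}
G(4639p-2106)=630p^3-10170p^2+3814p+324,\\
G(1279G-2772p^2+5400p+982)+56(36p^2+216p-19)=0 .
\end{gather*}
So $p$ is a common root of
\begin{align*}
R_1&=\psi(630p^3-10170p^2+3814p+324)+28\phi(4639p-2106),\\
R_2&=\phi\big(\psi(-2772p^2+5400p+982)-35812\phi\big)-2\psi^2(36p^2+216p-19).
\end{align*}
Modulo $13$,
\[
R_1\equiv11p^4+9p^3+12p^2+p+3,\qquad R_2\equiv12p^5+10p^4+9p^3+2p+2 .
\]
The monic remainders in Euclid's algorithm are $p^3+4$, $p^2+4p+7$, $p+5$ and $1$. The reduction preserves the degrees, so the resultant of $R_1$ and $R_2$ is nonzero, a contradiction.

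\emph{Case $m=5$, $\gamma\neq0$.} Put $\Gamma=42G$ and eliminate $\kappa$ by $\cE_3$. Then $\cE_2$, $\cE_1$ and \eqref{II} give
\begin{align*}
Q_1&=G(7t-8p-8)-21t+35p^2+24p-26=0,\\
Q_2&=G(15t-54p+31)+2(45p^2-84p+1)=0,\\
Q_3&=G(53p-12)+210pt+310p^2+536p+36=0 .
\end{align*}
Write $\zeta=\zeta_HH$. By \eqref{kb}, $5\zeta_H=6s_2(t+\delta_2)$. By \eqref{ks}, $112z-2\Gamma t=\n_4s_0=2\zeta_H+3\mu s_2$. Eliminating $\zeta_H$, and then $Gt$ by means of $Q_1$, we get
\[
Q_4=G(24p+85)+t(36p^2+75)+21p^2-572p+20=0 .
\]
The equations $15Q_1-7Q_2=Q_3=0$ are linear in $G$ and $t$. They give $G\psi=\phi$ and $21t\psi=\vartheta$, where
\begin{gather*}
\psi=516p^2-515p-36,\qquad \phi=210p^3-4002p^2-800p-108,\\
\vartheta=-17109p^3+9770p^2+26300p+3396 .
\end{gather*}
By $Q_2$ and $Q_4$, the number $p$ is a common root of
\begin{align*}
R_1&=\phi\big(5\vartheta+7\psi(31-54p)\big)+14\psi^2(45p^2-84p+1),\\
R_2&=\vartheta(36p^2+75)+21\phi(24p+85)+21\psi(21p^2-572p+20).
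\end{align*}
Modulo $13$,
\[
R_1\equiv3p^6+p^5+7p^3+5p^2+p+10,\qquad R_2\equiv3p(p^4+p^3+12p^2+2p+9).
\]
The monic remainders for $R_1$ and the quartic factor are $p^3+5p+8$, $p^2+4p+2$, $p+7$ and $1$. So the resultant is again nonzero.
\end{proof}

\begin{lemma}\label{l:boch}
On $S$, the function $|c|^2$ is a polynomial in $a$ and $b$. If $a=0$ at a point of $S$, then $b=0$ at that point.
\end{lemma}

\begin{proof}
Let $J_\alpha$ be an orthonormal basis of $\h\subset\Lambda^2V$, so that $\sum J_\alpha^2=-\frac15l(l+1)$ on $V_l$. Let $X_i$ be an orthonormal frame, and put $U=\sum\<J_\alpha\n_{X_i}b,b\>J_\alpha X_i$. Denote by $D_l$ the $V_l$-component of $\n b$. By the Ricci identity,
\begin{equation}\label{boch}
\operatorname{Tr}\n U=\sum_\alpha\<J_\alpha(R(J_\alpha)b-\n_{T(J_\alpha)}b),b\>-\sum_{l=3}^7\frac{l(l+1)-36}{10}|D_l|^2 .
\end{equation}
The field $U$ is a combination of $(b,c)_{10}$ and $(a,q)_1$. By the $V_2$-component of \eqref{ks}, it is a constant multiple of $(a,q)_1=(a,s)_1$. So $\operatorname{Tr}\n U$ is a polynomial in $a,b$ which vanishes when $a=q=0$.

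The vectors $T(J_\alpha)$ depend only on $a$, since $V_5\not\subset\h\otimes V$. As $V_7\not\subset V_1\otimes V_5$, the first sum in \eqref{boch} does not contain $c$. Since $|D_7|^2$ is a positive multiple of $|c|^2$, the first claim follows.

Now suppose that $a=0$ and $b\ne0$. By homogeneity we can take $B=1$. Put $\theta=6|q|^2$. Then $\kappa=\frac37(1-\theta)$ by \eqref{I}.

If $q=0$, then $R=r\pi$ with $r=\frac5{14}$. Moreover, \eqref{db} gives $D_3=D_5=0$ and $|D_4|^2=\frac{11}{24}|\frac{60}{11}h|^2=\frac{15}{77}$. So \eqref{boch} gives $0\le-\frac{15}7+\frac{24}{77}$, which is false.

Let $q\ne0$. Differentiating \eqref{II} we get $2(\n,w)_1=(\frac52\kappa+\frac14)q-\frac{201}{56}(q,q)_2$. As $a=0$, equation \eqref{F} holds in all frames. Combining it with \eqref{IV} we obtain
\begin{equation}\label{V}
\tfrac{35}6(h,q)_4-\tfrac{21}2(q,q)_2+(\tfrac47+9\kappa)q=0 .
\end{equation}
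View $q$ as a trace-free symmetric $3\times3$ matrix, normalized so that $q_2$ is its diagonal entry along the axis of $H$. By \eqref{q}, its eigenvalues $\lambda_i$ lie in $[-\frac19,\frac16]$. We have
\[
|q|^2=4\sum\lambda_i^2,\qquad \<(q,q)_2,q\>=-24\lambda_1\lambda_2\lambda_3,\qquad |q^2|^2=\tfrac{18}{35}|q|^4 .
\]
In particular, $\theta\le\frac43$ and $|\<(h,q)_4,q\>|=|\<h,q^2\>|\le\frac3{35}|q|^2$. The inner product of \eqref{V} with $q$ now gives
\[
\tfrac{55}{14}-\tfrac{27}7\theta+\Lambda\le0,\qquad\text{where }\ \Lambda=252\lambda_1\lambda_2\lambda_3|q|^{-2}.
\]
From $\sum\lambda_i^3\ge-\frac19\sum\lambda_i^2$ we get $\Lambda\ge-\frac73$, so $\theta>\frac25$. From $\prod(\lambda_i+\frac19)\ge0$ we get $\Lambda\ge\frac72-\frac{56}{27\theta}$. But the concave function $\frac{52}7-\frac{27}7\theta-\frac{56}{27\theta}$ is positive at $\theta=\frac25$ and at $\theta=\frac43$, a contradiction.
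\end{proof}

The function $A$ need not attain a minimum on $\mathcal U$. The next lemma provides a substitute.

\begin{lemma}\label{l:min}
If $b\not\equiv0$ on $\mathcal U$, then $S$ contains a point at which $b\ne0$, $(a,q)_1=0$ and $\Delta A\ge0$.
\end{lemma}

\begin{proof}
1. On $S$ we have $A=A_0+B/1498$ for a constant $A_0$. So $B$ is proper on $S$ by Lemma~\ref{l:boch}.

We claim that $S'=S\cap\{b\ne0\}$ is closed. Otherwise $b\to0$ along a sequence in $S'$, and after rotations we may assume $a_0=0$. By \eqref{I} and \eqref{II},
\[
\kappa+130A+756Aq_2/B\to0,\qquad p(\kappa+256A+\tfrac1{10}B-\tfrac{201}{70}q_2)=O(|b|^3).
\]
The first relation gives $A_0\ne0$, and then the second gives $\kappa=-256A_0$. So $q_2/B\to\frac16$ by the first. Dividing the second by $pB$ we get $\frac{256}{1498}+\frac1{10}=\frac{67}{140}$, which is false. Hence $B$, and with it $A$, attains its minimum on $S'$ at some point $o$.

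2. We show that the five linear maps of $c$ in \eqref{cparts} have no common kernel at $o$. Consider the forms of degree seven which are either third partial derivatives of $b$ or multiples of $s$. A form $c$ in the common kernel is orthogonal to all their multiples of degree $14$. Indeed, multiplication of the third partials of $b$ by forms of degree seven decomposes, by the Clebsch-Gordan formula, into the transvectants $V_l\times V_5\to V_7$ with $l=2,\dots,5$.

If these forms have no common zero, then two of their linear combinations are coprime. Two coprime forms of degree seven generate all forms of degree $14$, so $c=0$.

If they have a common zero, then after a rotation $b_0=\dots=b_3=0$ and $s_0=70b_4^2+126a_0^2=0$. By reality, $b_7=\dots=b_{10}=0$. By Lemma~\ref{l:types} with $\gamma=0$, we have $b_4\ne0$. Rotate so that $b_4=b_6=\varepsilon$ is real. Then $a_0=-a_2\ne0$, and
\begin{gather*}
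q_0=q_4=70\varepsilon^2,\qquad q_1=q_3=14\beta\varepsilon,\qquad q_2=28\beta^2-42\varepsilon^2,\\
w_0=w_2=\varepsilon(140\varepsilon^2-84\beta^2),\qquad w_1=\beta(616\varepsilon^2-252\beta^2).
\end{gather*}
Equation \eqref{II} has the form $w=\frac{67}4(ka-(a,q)_2)$ with a scalar $k$, and $w_0=w_2$ forces $k=q_2-q_0$. So $w_0=469p\beta\varepsilon$ and $w_1=469p(3\beta^2-7\varepsilon^2)$. Eliminating $p$ we get $2\beta^2=5\varepsilon^2$. This is impossible, as $\beta$ is imaginary.

3. By Cramer's rule, there is a polynomial $D(a,b)$ with $D(o)\ne0$ such that $c=\hat c(a,b)$ on $S\cap\{D\ne0\}$, where $D\hat c$ is a polynomial. For a real $X\in V$, define a vector field $\hat X$ on $\{D\ne0\}$ as follows: $\dot a$ and $\dot b$ are the right-hand sides of \eqref{da} and \eqref{db}, and $\dot c=d\hat c(\dot a,\dot b)$. Where $D\ne0$, the map $(a,b,c)$ takes the standard horizontal field of $X$ on the frame bundle to $\hat X$.

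So if $f\in\mathcal I$, then $D^k\hat Xf\in\mathcal I$ for large $k$. Hence the generators of $\mathcal I$ satisfy a homogeneous linear system of ordinary differential equations along the integral curves of $\hat X$. The integral curve through $o$ therefore stays in $S'$ for small times. It follows that $\hat XA=0$ and $\hat X^2A\ge0$ at $o$. The same multiplication by a power of $D$ shows that $\sum\hat X_i^2A=\Delta A$ on $S\cap\{D\ne0\}$. The claim follows from \eqref{dA}.
\end{proof}

To finish the proof of the Proposition, we show that the point given by Lemma~\ref{l:min} cannot exist. By Lemma~\ref{l:boch}, $a\ne0$ at that point. Rotate so that $a=(0,p,0)$, with $p^2=-A$. Then $q$ has weight zero, as $(a,q)_1=0$. By homogeneity we take $B=1$ at the point.

Eliminating $\<a,w\>$ from \eqref{II} and \eqref{I}, we obtain the following identity on $\mathcal U$:
\begin{equation}\label{Phi}
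\tfrac{18}7|u|^2=\Psi:=\tfrac37B^2-515AB+LA^2-\kappa(B+3850A).
\end{equation}
Here $u=q+\frac{24031}{48}a^2$ and $L=\frac{24031^2}{336}-985600=733117.1\ldots$ By \eqref{dA}, $\Psi$ is a function of $A$, with the derivative
\[
\Psi'=769B+(2L-771470)A-5348\kappa .
\]
Both $s$ and $u$ have weight zero at our point, and they do not both vanish. Consider three cases.

\smallskip
\emph{Case 1: $s\ne0$ and $u\ne0$.} Differentiating \eqref{Phi} we get $\n u_2=0$. As $\n a_1=0$, this means $\n s_2=0$. By \eqref{ks}, \eqref{T} and \eqref{bs}, it follows that $b_3=b_4=b_6=b_7=0$. Now $q_0=q_1=0$ gives $b_0b_8=0$ and $b_0b_9=7b_1b_8$, by \eqref{q}. Since $|b_k|=|b_{10-k}|$, at most one of $b_0,b_1,b_2$ is nonzero. After a rotation about the axis of $H$, the pair $(a,b)$ is of type $3$, $4$ or $5$. This contradicts Lemma~\ref{l:types}.

\smallskip
\emph{Case 2: $u=0$.} Then $\Psi=0$ and $s_2=\frac{17983}{72}A$. The Laplacian of \eqref{Phi} gives
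\[
\tfrac{36}7|\n u|^2=\Psi'\Delta A .
\]
If $\Delta A=0$, then $\n u=0$. So $\n s$ is a multiple of $\n(a^2)$ and has weight zero. By \eqref{bs}, $b_k=0$ for $k\ne0,5,10$, which contradicts Lemma~\ref{l:types}. Thus $\Delta A>0$.

From $\grad A=-\frac17(a,u)_1$ we get $\Delta A=\frac p{14}\operatorname{Tr}(H\circ\n u)$. So $(\Delta A)^2\le\frac5{98}A|\n u|^2$, and hence $\Delta A\le\frac5{504}A\Psi'$. On the other hand, $\grad A=-\frac17(a,s)_1$ and \eqref{n} give
\[
\Delta A=\tfrac17p(2n_2+n_1)-\tfrac37xs_2=\tfrac{10}7\nu A+22As_2+\tfrac9{98}s_2^2\ge A(\tfrac{10}7-\tfrac{20}3\kappa+10717A).
\]
These two inequalities imply $4676\kappa+385000A\le625$. Substituting $\kappa$ from $\Psi=0$ we get
\[
1379-4429390A+4.9\cdot10^9A^2\le0 .
\]
This is impossible, as the discriminant is negative.

\smallskip
\emph{Case 3: $s=0$.} By \eqref{kb}, $\nu Hb=0$. By Lemma~\ref{l:types}, $Hb\ne0$. So $\nu=0$, and $\n s=0$ by \eqref{ks}. We have $q_2=84A$ and $\kappa=\frac3{14}-76A$, and \eqref{Phi} becomes
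\[
63252A^2-1264A+\tfrac3{14}=0 .
\]
As $q_2\le\frac16$ by \eqref{q}, $A$ is the smaller root, $A=1.7099\ldots\cdot10^{-4}$.

We have $g_k=-2pb_{k+1}$. So $\<g,h\>=-2pw_1$, and $|g|^2=\frac23A(1-6q_2)$ by \eqref{q}. Put $\varepsilon=\frac12|g||h|$. Using \eqref{II} and $|h|^2=\frac1{70}$ we find
\[
pw_1=A(\tfrac{11}3-714A)=6.06\ldots\cdot10^{-4},\qquad \varepsilon=\sqrt{A(1-504A)/420}=6.099\ldots\cdot10^{-4}.
\]
So the unit vectors $\hat h=h/|h|$ and $\hat g=-g/|g|$ satisfy
\[
|\hat h-\hat g|^2=2-2pw_1/\varepsilon<0.014 .
\]

We now apply \eqref{F}. Since $s$, $\n s$, $dA$ and $dB$ vanish at the point, \eqref{II} gives $\n w=p^{-1}w_1\n a$. So the middle coefficient of $2(\n,w)_1$ is $p^{-1}w_1x=\frac{42}5pw_1$. By \eqref{tv}, the middle coefficients of $\frac{42}5(h,h)_6$ and $224(a,j)_2$ are
\[
\<(\tfrac3{20}H^2-1)h,h\>\qquad\text{and}\qquad\<(4H^2-\tfrac{96}5)h,g\>.
\]
Therefore \eqref{F} reads
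\[
\big[-\tfrac1{70}+18pw_1-\tfrac{74}5A-1008A^2\big]+A(2520h_4+17136g_4)+\<H^2h,\tfrac3{20}h+4g\>=0 .
\]
The first summand is less than $-0.0059$.

As $\sqrt{70}\,|f_4|\le|f|$ for real $f\in V_4$, the second summand is at most
\[
A\,|36\hat h-34272\varepsilon\hat g|\le A(15.1+21|\hat h-\hat g|)<0.0031 .
\]

We have $\frac3{1400}<4\varepsilon$, and $0\le H^2\le16$ on $V_4$. So the third summand is
\[
\tfrac3{1400}\<H^2\hat h,\hat h\>-8\varepsilon\<H^2\hat h,\hat g\>\le4\varepsilon\<H^2(\hat h-\hat g),\hat h-\hat g\>\le64\varepsilon|\hat h-\hat g|^2<0.0006 .
\]
The sum is negative. This contradiction proves the Proposition. \qed

\section{An Example}\label{s:ex}

It remains to consider the case $b=0$, $A=-\kappa/256>0$. Take the frames in which $a=(0,p,0)$, where $p$ is a fixed imaginary number with $256p^2=\kappa$. They form an $SO(2)$-bundle. By \eqref{da}, the connection form of $\n$ on this bundle is
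\begin{equation}\label{conn}
\tfrac{24}5p\,(e_{\bar1}\otimes E-e_1\otimes F)+(\omega+\tfrac8{15}p\,e_0)\otimes H,
\end{equation}
for an imaginary $1$-form $\omega$. Formulas \eqref{T} and \eqref{R} for its torsion and curvature are equivalent to
\begin{equation}\label{mc}
\begin{aligned}
de_2&=2\omega\wedge e_2,& de_1&=\omega\wedge e_1-16p\,e_{2\bar1},\\
de_0&=-32p\,(e_{2\bar2}+e_{1\bar1}),\qquad& d\omega&=-256p^2e_{2\bar2},
\end{aligned}
\end{equation}
where $e_{\bar2}=\overline{e_2}$ and $e_{\bar1}=-\overline{e_1}$. These equations have constant coefficients, so they determine the metric up to a local isometry.

After a homothety we may take $\kappa=-\frac12$ and $16p=\mathrm i/\sqrt2$. Then \eqref{mc} is satisfied by
\[
e_2=\frac{d\tau}{\sqrt2\,\tau_2},\quad e_1=\frac{dx_1+\tau\,dx_2}{\sqrt{2\tau_2}},\quad e_0=-\sqrt2\Big(dx_3+\frac{d\tau_1}{\tau_2}-x_1dx_2\Big),\quad \omega=-\frac{\mathrm i\,d\tau_1}{2\tau_2}.
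\]
The metric $2|e_2|^2+2|e_1|^2+\frac16e_0^2$ is \eqref{J}. So $\mathcal U$ is locally homothetic to $\mathcal J$.

Conversely, define $\n$ on $\mathcal J$ by \eqref{conn} and put $K=\frac8{15}p\,\mathbf a_1$. By \eqref{mc}, the torsion of $\n$ is given by \eqref{T}, so $\n+K$ is the Levi-Civita connection. Equations \eqref{da}, \eqref{db} and \eqref{R} hold with $b=c=0$. By Lemma~\ref{l:first} and \eqref{str}, the curvature of $\mathcal J$ has the form \eqref{Rbar}, with
\[
\kappa=-\tfrac12,\qquad (P_2,P_1,P_0)=(-\tfrac7{24},\tfrac5{24},\tfrac38).
\]
So $\mathcal J$ is Weyl homogeneous, modeled on $SL(3)/SO(3)$.

The stabilizer of $\pi$ in $\mathfrak{so}(5)$ is $\h$, and $K\ne0$, so $\bar\n W\ne0$ on $\mathcal J$. A conformal map between two metrics with constant nonzero $|W|$ is a homothety. Hence no open subset of $\mathcal J$ is conformally equivalent to a locally symmetric space. This completes the proof of the Theorem.

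Equations \eqref{mc} are the Maurer-Cartan equations of the real Jacobi group, a central extension of $SL(2,\mathbb R)\ltimes\mathbb R^2$. Its five-dimensional homogeneous spaces have appeared before: their invariant metrics are studied in \cite{Be}, and homogeneous $SO(3)$-structures of a different torsion type, on central extensions of $SL(2,\mathbb R)\ltimes\mathbb R^2$, occur in \cite{BN}.

\end{document}
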